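\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\ts}{\theta^\star}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\title{An isoperimetric proof of the non-asymptotic Gaussian approximation\\ of approximate message passing for sparse and robust regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

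\begin{document}
\maketitle

\begin{abstract}
Li and Wei (2024) showed that, under a stability condition, the $t$-th iterate of approximate message passing (AMP) lies within $O((t\log^2n/n)^{1/3})$ of a superposition of independent Gaussian vectors for all $t\lesssim n/\log^4n$. We give a short, self-contained proof, valid for $t\le c_0n/\log^2n$. By Gaussian isoperimetry, the data-dependent coefficients can be treated as fixed, at the price of moving the Gaussian vectors slightly. Once they are fixed, Chebyshev's inequality suffices. We also derive the two regression applications without numerical computation. The sparse regression theorem is recovered in full, and without its sample-size conditions. For Huber regression we recover the residual bound in full. We prove the accompanying long-time comparison with state evolution for small contamination, and show that it is false in general.
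\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Approximate message passing is useful in high-dimensional statistics because its iterates look like the truth plus Gaussian noise. Proving this for a number of iterations that is polynomial in the dimension is much harder than proving it for a fixed number. The purpose of this paper is to make such a proof short.

\subsection{AMP for sparse and robust regression}

Consider the model $y=X\ts+\varepsilon$, where $X\in\R^{n\times p}$ has i.i.d.\ $\N(0,1/n)$ entries and $p\asymp n$. The pair $(\ts,\varepsilon)$ is independent of $X$, and we condition on it. AMP \citep{DMM09} produces estimates $\theta_t$ and adjusted residuals $r_t$. Their errors $\beta_t=\theta_t-\ts$ and $s_t=r_t-\varepsilon$ obey
\begin{equation}\label{eq:amp}
s_t=XF_t(\beta_t)-\langle F_t'(\beta_t)\rangle G_{t-1}(s_{t-1}),\qquad
\beta_{t+1}=X^\top G_t(s_t)-\langle G_t'(s_t)\rangle F_t(\beta_t).
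\end{equation}
Here $\langle x\rangle=\frac1n\sum_ix_i$, the denoisers $F_t,G_t$ act coordinatewise, $F_1\equiv\ts$ and $G_0\equiv0$. Two instances will concern us (in both, the formula for $F_t$ applies to $t\ge2$).
\begin{itemize}
\item \emph{Sparse regression.} With $\ST_\tau(x)=\mathrm{sign}(x)(|x|-\tau)_+$, take
\begin{equation}\label{eq:sparse}
F_t(\beta)=\ts-\ST_{\tau_t}(\ts+\beta),\qquad G_t(s)=s+\varepsilon .
\end{equation}
\item \emph{Robust regression} \citep{DM16}. With $\mathrm{clip}(x;\omega)=\min\{\max\{x,-\omega\},\omega\}$ and Huber parameter $\lambda$, take
\begin{equation}\label{eq:robust}
F_t(\beta)=-\beta,\qquad G_t(s)=\frac np\,\frac{b_t}{1+b_t}\,\mathrm{clip}\big(s+\varepsilon;\lambda(1+b_t)\big).
\end{equation}
\end{itemize}

\subsection{From a fixed horizon to a polynomial one}

\paragraph{Up to logarithmically many iterations.}
For fixed $t$, the iterates are described by a scalar recursion called state evolution \citep{Bolthausen14,BM11}. \citet{RV18} obtained finite-sample bounds for $o(\log n/\log\log n)$ iterations. \citet{Reeves25} reached $o(\log n)$ iterations with a simple coupling. His error bounds grow exponentially in $t$, as they must when no stability is assumed.

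\paragraph{Polynomially many iterations.}
Building on \citet{LW22}, the paper of \citet{LW24}, henceforth LW, treats $t\lesssim n/\log^4n$. Its central result is a bound on the residuals of a Gaussian decomposition (LW, Theorem~5), from which the regression results (LW, Theorems~2 and~3) are deduced. \citet{CSX26} developed a related analysis for phase retrieval, with horizon $n^{1/3}/\mathrm{polylog}(n)$. We know of no simpler proof of the theorem of LW than the original one. Most of that proof establishes uniform concentration for discontinuous functions of Gaussian vectors whose coefficients depend on those same vectors.

\subsection{A summary of the contributions}

\begin{itemize}
\item \emph{The residual bound.} We prove Theorem~5 of LW, on a longer range of $t$, as Theorem~\ref{thm:main}. Given the decomposition, the proof consists of one lemma and one induction (Sections~\ref{sec:pf-stein} and~\ref{sec:pf-main}).
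\item \emph{Sparse regression.} Theorem~\ref{thm:sparse} contains Theorem~2 of LW. An exact identity for the soft-thresholding risk replaces their numerical verification and removes their conditions $n>2k\log(p/k)$ and $p>2.3k$ on the sparsity $k$.
\item \emph{Robust regression.} Theorem~\ref{thm:robust} contains the decomposition and residual bound of Theorem~3 of LW. That theorem also asserts that state evolution is tracked over the whole horizon, for any contamination. We prove this only under a contraction condition, which holds when the contamination fraction is small. Some restriction is necessary, by Proposition~\ref{prop:counter}.
\end{itemize}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms and $\circ$ for the entrywise product. The letter $g$ denotes an $\N(0,I/n)$ vector, and $\sz$ a standard normal variable with density $\varphi$. A \emph{Gaussian matrix} has i.i.d.\ $\N(0,1/n)$ entries. One of size $D\times T$ has norm at most $\sqrt{D/n}+\sqrt{T/n}+x$ with probability at least $1-e^{-nx^2/2}$ \citep{DS01}. Constants $c,C$, and those hidden in $O(\cdot)$, $\lesssim$ and $\asymp$, depend only on the constants in the hypotheses. We take $n$ large, and set
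\[
\delta_t=\Big(\frac{t\log^2n}{n}\Big)^{1/2},\qquad \eta_t=\delta_t^{2/3}=\Big(\frac{t\log^2n}{n}\Big)^{1/3}.
\]

\section{Main results}

\subsection{The decomposition and its residuals}

The denoisers may be random. We call the run \emph{adapted} if each denoiser, including the values given to its derivative at kinks, is determined by the iterates computed before it is applied. The first result is Theorem~1 of LW, which needs this condition. We include a proof in Section~\ref{sec:pf-decomp}.

\begin{theorem}\label{thm:decomp}
For an adapted run and $t\le\min\{n,p\}$,
\begin{equation}\label{eq:decomp}
s_t=\sum_{k=1}^t\gamma_t^k\phi_k+\xi_t,\qquad \beta_{t+1}=\sum_{k=1}^t\alpha_t^k\psi_k+\zeta_t .
\end{equation}
The vectors $\phi_k\sim\N(0,I_n/n)$ and $\psi_k\sim\N(0,I_p/n)$ are all independent. The vectors $\gamma_t$ and $\alpha_t$ are the coordinates of $F_t(\beta_t)$ and $G_t(s_t)$ in the Gram--Schmidt bases $(V_k)$ of $(F_k(\beta_k))$ and $(U_k)$ of $(G_k(s_k))$. Moreover $\xi_t\in\mathrm{span}(U_k)_{k<t}$ and $\zeta_t\in\mathrm{span}(V_k)_{k\le t}$.
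\end{theorem}

Fix a constant $L\ge2$ with $n/L\le p\le Ln$. Let $\cH$ be a deterministic family of coordinatewise maps $H=(h_i)$ on $\R^n$ or $\R^p$ with the following two properties.
\begin{itemize}
\item $\|H(0)\|\le L$, and each $h_i$ is continuous and piecewise linear, with at most $L$ kinks and slopes in $[-L,L]$. At a kink, $h_i'$ may be given any value in $[-L,L]$.
\item There is a subfamily of at most $n^L$ maps that approximates every $H\in\cH$, in the sense that the values $h_i(0)$, the ordered kinks and the slopes agree up to $n^{-2}$.
\end{itemize}
This covers the two cases allowed in LW: deterministic denoisers, and families whose defining numbers are $\mathrm{poly}(n)$-Lipschitz functions of a bounded parameter of fixed dimension. We may assume that $\cH$ contains the identity and zero maps. Put
\[
\kappa(H,\sigma)=\Big(\frac1n\E\|H'(\sigma g)\|^2\Big)^{1/2}\quad(\sigma>0),\qquad \kappa(H,0)=0 .
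\]
The following are the two assumptions of LW.

\begin{assumption}\label{ass:1}
$F_t,G_t\in\cH$, and $\|\gamma_t\|,\|\alpha_t\|\in[1/L,L]$.
\end{assumption}

\begin{assumption}\label{ass:2}
Both $\kappa(G_t,\|\gamma_t\|)\,\kappa(F_{t+1},\|\alpha_t\|)$ and $\kappa(F_{t+1},\|\alpha_t\|)\,\kappa(G_{t+1},\|\gamma_{t+1}\|)$ are at most $1-1/L$.
\end{assumption}

\begin{theorem}[Main theorem]\label{thm:main}
There are $c_0,C>0$, depending only on $L$, such that an adapted run satisfies the following with probability $1-O(n^{-10})$. For every $t\le c_0n/\log^2n$ such that Assumptions~\ref{ass:1} and~\ref{ass:2} hold for the first $t$ iterations,
\[
\|\xi_t\|,\ \|\zeta_t\|\le C\Big(\frac{t\log^2n}{n}\Big)^{1/3}.
\]
\end{theorem}

\begin{remark}
LW assume the norm bounds at time $t$ only with probability $1-O(n^{-11})$, given that $\|\xi_t\|,\|\zeta_t\|\lesssim1$. This version is covered by induction on $t$. The theorem at time $t-1$ gives $\|\beta_t\|\lesssim1$. The denoisers are Lipschitz and the Gaussian matrices involved have bounded norm, so \eqref{eq:amp} and \eqref{eq:decomp} then give $\|\xi_t\|,\|\zeta_t\|\lesssim1$.
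\end{remark}

\subsection{Sparse regression}

\paragraph{Threshold and state evolution.}
As in LW, the threshold $\tau_t$ in \eqref{eq:sparse} minimizes $\|r_t(\tau)\|$ over $\tau\ge0$, where
\[
r_t(\tau)=y-X\,\ST_\tau(\theta_t)+\tfrac1n\#\{i:|\theta_{t,i}|>\tau\}\,r_{t-1}.
\]
Let $\cR(v,\tau)=\E\|\ts-\ST_\tau(\ts+\sqrt v\,g)\|^2$ and $\Gamma(v)=\inf_{\tau\ge0}\cR(v,\tau)$. State evolution is
\[
\gamma_1^\star=\|\ts\|,\qquad \alpha_t^{\star2}=\|\varepsilon\|^2+\gamma_t^{\star2},\qquad \gamma_{t+1}^{\star2}=\Gamma(\alpha_t^{\star2}).
\]

\begin{theorem}\label{thm:sparse}
Suppose that $\|\ts\|_1\gtrsim\sqrt n$ and $\|\ts\|\asymp\|\varepsilon\|\asymp1$. There are independent vectors $\phi_k\sim\N(0,I_n/n)$ and $\psi_k\sim\N(0,I_p/n)$ such that, with probability $1-O(n^{-10})$, \eqref{eq:decomp} holds for all $t\le c_0n/\log^2n$ with
\begin{equation}\label{eq:four}
\|\xi_t\|,\ \|\zeta_t\|\lesssim\eta_t,\qquad
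\big|\|\alpha_t\|^2-\alpha_t^{\star2}\big|,\ \big|\|\gamma_t\|^2-\gamma_t^{\star2}\big|\lesssim\eta_t .
\end{equation}
\end{theorem}

LW take $\ts$ to be $k$-sparse with $k\asymp n$ and $\|\ts\|_1\gtrsim\sqrt k$, which implies our hypothesis. Here and below, norm conditions that hold only with probability $1-O(n^{-10})$ are absorbed into the failure probability.

The rule for $\tau_t$ is not adapted, because it multiplies $X$ by every $\ST_\tau(\theta_t)$ before choosing one. So Theorem~\ref{thm:decomp} does not apply directly. This point is not discussed in LW, and it accounts for much of the proof in Section~\ref{sec:pf-sparse}.

\subsection{Robust regression}

\paragraph{Calibration and state evolution.}
The entries of $\varepsilon$ are now i.i.d.\ from $(1-\epsilon)\N(0,\sigma^2)+\epsilon\mathsf H$, with $\mathsf H$ arbitrary. The parameter $b_t$ in \eqref{eq:robust} solves $\langle G_t'(s_t)\rangle=1$. The left side is monotone in $b_t$. If it jumps over $1$, we give the derivative at the kink the intermediate value that solves the equation.

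Put $\chi=p/n$ and $\lambda_0=\sqrt n\lambda$. Let $W$ be a uniformly chosen entry of $\sqrt n\,\varepsilon$, and define
\[
P(v,\omega)=\Prob(|W+\sqrt v\,\sz|<\omega),\qquad M(v,\omega)=\E\min\{(W+\sqrt v\,\sz)^2,\omega^2\}.
\]
Define $b=b(v)$ and $\cT(v)$ by
\begin{equation}\label{eq:T}
\omega=\lambda_0(1+b),\qquad \frac b{1+b}P(v,\omega)=\chi,\qquad \cT(v)=\frac1\chi\Big(\frac b{1+b}\Big)^2M(v,\omega).
\end{equation}
State evolution is $\gamma_1^\star=\|\ts\|$ and $\gamma_{t+1}^{\star2}=\chi\alpha_t^{\star2}=\cT(\gamma_t^{\star2})$.

\begin{theorem}\label{thm:robust}
Suppose that $\|\ts\|\asymp\|\varepsilon\|\asymp1$, that $\lambda\asymp\sigma\asymp n^{-1/2}$, and that $\chi$ and $\epsilon$ are bounded away from $1$. There is a fixed compact interval $I\subset(0,\infty)$ such that the following hold with probability $1-O(n^{-10})$, for all $t\le c_0n/\log^2n$.
\begin{enumerate}
\item[(i)] The decomposition \eqref{eq:decomp} has $\|\xi_t\|,\|\zeta_t\|\lesssim\eta_t$. Moreover $\|\gamma_t\|^2\in I$, and both $\chi\|\alpha_t\|^2$ and $\|\gamma_{t+1}\|^2$ equal $\cT(\|\gamma_t\|^2)+O(\eta_t)$.
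\item[(ii)] If $\sup_I|\cT'|\le1-c$, then all of \eqref{eq:four} holds. This is the case, for every $\mathsf H$, when $\epsilon$ is below a positive constant.
\end{enumerate}
\end{theorem}

Theorem~3 of LW claims \eqref{eq:four} with no condition like the one in (ii). That claim would force $\|\theta_t-\ts\|^2=\gamma_t^{\star2}+o(1)$ uniformly in $t\le\log_2n$, which can fail.

\begin{proposition}\label{prop:counter}
There are parameters satisfying the hypotheses of Theorem~\ref{thm:robust} for which
$\max_{t\le\log_2n}\big|\|\theta_t-\ts\|^2-\gamma_t^{\star2}\big|$ does not tend to $0$ in probability.
\end{proposition}

In the example, the dependence of $b$ on $v$ gives $\cT$ a repelling fixed point. The iterates remain approximately Gaussian, but their variance cannot be predicted far ahead.

\section{Key technical idea: move the Gaussian matrix}

Let $Z$ be the Gaussian matrix with columns $\phi_k$ or $\psi_k$. Up to a small error, each residual in \eqref{eq:decomp} is an isometric image of
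\[
Z^\top H(x)-\langle H'(x)\rangle a ,
\]
where $x\approx Za$ is the preceding iterate and $H$ is its denoiser. If $x=Za$ and $a$ is fixed, this vector has mean zero by Stein's lemma. There are two obstacles: $x$ is only close to $Za$, and $a$ and $H$ depend on $Z$. The following form of Gaussian isoperimetry turns the second obstacle into a case of the first.

\begin{lemma}\label{lem:iso}
Let $Z$ be a Gaussian matrix. Let $A_1,\dots,A_m$ be Borel sets with $\Prob(Z\in A_k)\ge1/2$, where $m\le e^{Cn\delta^2}$. With probability at least $1-e^{-n\delta^2}$, every $A_k$ contains a matrix $Y$ with $\|Y-Z\|\le C'\delta$.
\end{lemma}
\begin{proof}
The isoperimetric inequality \citep{Borell75,ST78} implies that the Frobenius distance from $Z$ to a set of probability at least $1/2$ exceeds $x$ with probability at most $e^{-nx^2/2}$. Take $x=\sqrt{2C+2}\,\delta$ and a union bound.
\end{proof}

We take one set for each rounded value of the parameters, namely the set of matrices that are typical for that value. Typicality is needed only with probability $1/2$, so second moments are enough. The displacement $Y-Z$ and the rounding errors are small perturbations of $x$, which we must tolerate in any case. This yields the one probabilistic estimate behind Theorem~\ref{thm:main}.

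\begin{lemma}\label{lem:stein}
Let $Z$ be a $D\times T$ Gaussian matrix, $D\in\{n,p\}$. Let $K=\lceil4L\log n\rceil$, and suppose that $\delta=\delta_T$ is below a constant depending on $L$. With probability at least $1-3e^{-T\log^2n}$, we have $\|Z\|\le C$ and the following hold for all choices of the data involved.
\begin{enumerate}
\item[(a)] For $H,\tilde H\in\cH$ and $\|a\|,\|\tilde a\|\le L$,
\[
H(Za)^\top\tilde H(Z\tilde a)=\E_Y\big[H(Ya)^\top\tilde H(Y\tilde a)\big]+O(\delta),
\]
where $Y$ is an independent Gaussian matrix.
\item[(b)] Let $H,H_1,\dots,H_K\in\cH$. Let $a,a_1,\dots,a_K\in\R^T$ have norms in $[1/L,L]$, except that $a_\ell=0$ is allowed. Let
\[
x=Za+\sum_{\ell=1}^Kc_\ell H_\ell(Za_\ell)+e,\qquad \sum_\ell|c_\ell|\le\delta^{1/2},\quad\|e\|\le\delta^{5/6}.
\]
Put $\bar\kappa=\kappa(H,\|a\|)+C\delta^{1/12}$ and $\bar\kappa_\ell=\kappa(H_\ell,\|a_\ell\|)+C\delta^{1/12}$. Then
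\begin{equation}\label{eq:stein}
Z^\top H(x)-\langle H'(x)\rangle a=\Delta\,a+\sum_{\ell=1}^K\rho_\ell c_\ell a_\ell+e',
\end{equation}
where
\[
|\Delta|\le C\delta^{2/3}\big(1+\|e\|^2/\delta^2\big),\qquad|\rho_\ell|\le\bar\kappa\bar\kappa_\ell,\qquad\|e'\|\le\bar\kappa\|e\|+C\delta .
\]
\end{enumerate}
\end{lemma}

The bound on $e'$ does not involve the coefficients $c_\ell$. Under Assumption~\ref{ass:2}, the remainder therefore stays of order $\delta$. Each half-step creates one new coefficient $\Delta=O(\delta^{2/3})$ and damps the old ones.

\paragraph{Comparison with earlier work.}
Several ideas here come from LW:
\begin{itemize}
\item splitting the residual into a decaying combination of past iterates and a smaller remainder;
\item treating the direction $a$ separately;
\item keeping only $O(\log n)$ past iterates;
\item counting the coordinates near a kink, which produces the exponent $2/3$.
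\end{itemize}
The new step is the use of Lemma~\ref{lem:iso}. It takes the place of their Bernstein-type inequality, their uniform bound on threshold crossings, and the seven estimates of their covering lemma. No auxiliary AMP sequence is needed either. Enlarging a set of moderate probability is a classical device, known in information theory as blowing up \citep{AGK76}. Decompositions like \eqref{eq:decomp} also appear in \citet{Lu21} and \citet{LW22}, and our matrix identity \eqref{eq:XV} is a rectangular analogue of one in \citet{Reeves25}.

\section{Discussion}

Lemma~\ref{lem:iso} reduces the long-time analysis of AMP to moment computations with fixed coefficients. Two questions remain.
\begin{itemize}
\item LW conjecture that the exponent $1/3$ can be improved to $1/2$. Our loss occurs only in the bound on $\Delta$, which allows $e$ to concentrate on the coordinates nearest to a kink. Some form of delocalization of $e$ seems necessary to do better.
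\item It would be useful to know exactly which noise laws make $\cT$ stable, and whether damping the update of $b_t$ removes the instability of Proposition~\ref{prop:counter}.
\end{itemize}

\appendix

\section{Proofs of the general results}

\subsection{Proof of Theorem~\ref{thm:decomp}}\label{sec:pf-decomp}

\paragraph{Step 1: the Gaussian vectors.}
In the Gram--Schmidt process, replace a vector lying in the span of its predecessors by the first standard basis vector outside that span. Let $N_{ik}$ be i.i.d.\ $\N(0,1/n)$ variables, independent of $X$, and set
\[
\phi_k=\Big(I-\sum_{i<k}U_iU_i^\top\Big)XV_k+\sum_{i<k}N_{ik}U_i,\qquad
\psi_k=\Big(I-\sum_{i\le k}V_iV_i^\top\Big)X^\top U_k+\sum_{i\le k}N_{ki}V_i .
\]
Reveal $XV_1,X^\top U_1,XV_2,X^\top U_2,\dots$ in this order. Since the run is adapted, each direction is a function of the earlier answers. By rotation invariance and induction, given those answers, the compression of $X$ to the orthogonal complements of the directions already used is still a Gaussian matrix. So the first term of $\phi_k$ is conditionally $\N(0,I/n)$ on the complement of $U_1,\dots,U_{k-1}$. The second term fills in the missing coordinates with unused entries of $N$. The same applies to $\psi_k$. Hence $\phi_1,\psi_1,\phi_2,\dots$ are independent, with the stated laws.

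The vector $XV_k-\phi_k$ lies in $\mathrm{span}(U_i)_{i<k}$, and $X^\top U_k-\psi_k$ lies in $\mathrm{span}(V_i)_{i\le k}$. Together with \eqref{eq:amp}, this proves the theorem.

\paragraph{Step 2: an identity for later use.}
Checking the cases $i<k$ and $i\ge k$ gives $U_i^\top XV_k=U_i^\top\phi_k+\psi_i^\top V_k-N_{ik}$. Fix $T$, let $U,V,\Phi,\Psi$ collect the first $T$ vectors of each sequence, and let $N=(N_{ik})_{i,k\le T}$. Then
\begin{equation}\label{eq:XV}
XV=\Phi+U(\Psi^\top V-N),\qquad X^\top U=\Psi+V(\Phi^\top U-N^\top).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:stein}}\label{sec:pf-stein}

We have $\|Z\|\le C$ except with probability $e^{-n}$. We prove (b) first, writing $\eta=\delta^{2/3}$.

\paragraph{Step 1: rounding.}
Replace each map by its approximant. Replace $a$, the $a_\ell$ and $(c_\ell)$ by points of $n^{-2}$-nets of their ranges, keeping any $a_\ell=0$ and using the $\ell_1$ metric for $(c_\ell)$. Leave $x$ unchanged, and let $e$ absorb the difference. This changes each $\kappa$ by $O(n^{-1/2})$, and it changes $e$ and the terms of \eqref{eq:stein} by $O(1/n)$. The conclusion tolerates such errors. The one exception is the discontinuous quantity $b^\circ=\langle H'(x)\rangle$, for which we keep the original value.

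For each rounded $a$, let $w$ range over an $n^{-2}$-net of the unit ball of $a^\perp$. The number of tuples consisting of rounded data and a vector $w$ is at most $e^{CKT\log n}\le e^{C'n\delta^2}$.

\paragraph{Step 2: a typical set for each tuple.}
Fix a tuple, and write $H=(h_i)$ and $\kappa=\kappa(H,\|a\|)$. For a matrix $Y$, put
\[
v=Ya,\qquad z=Yw,\qquad u=v+\sum_\ell c_\ell H_\ell(Ya_\ell).
\]
Suppose for now that $Y$ is Gaussian. The triples $(u_i,v_i,z_i)$ are independent, $z$ is independent of $v$, and $\E\|u-v\|^2\le C\delta$. When the $i$-th row $Y_i$ moves in the direction $a/\|a\|$, the value $u_i$ increases at rate at least $1/L-L^2\delta^{1/2}\ge1/(2L)$. So $u_i$, like $v_i$, has a density bounded by $C\sqrt n$.

Gaussian integration by parts in each row gives
\[
\mu:=\E\,Y^\top H(u)=\bar b\,a+\sum_\ell\rho_\ell c_\ell a_\ell,\qquad
\bar b=\E\langle H'(u)\rangle,\quad\rho_\ell=\E\langle H'(u)\circ H_\ell'(Ya_\ell)\rangle ,
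\]
where we put $\rho_\ell=0$ if $a_\ell=0$. The event $h_i'(u_i)\ne h_i'(v_i)$ requires either that $v_i$ is within $\delta^{1/3}/\sqrt n$ of a kink or that $|u_i-v_i|>\delta^{1/3}/\sqrt n$. Hence
\[
\frac1n\sum_i\Prob\big(h_i'(u_i)\ne h_i'(v_i)\big)\le C\delta^{1/3}+\frac{\E\|u-v\|^2}{\delta^{2/3}}\le C\delta^{1/3}.
\]
By Cauchy--Schwarz, this gives $|\rho_\ell|\le\bar\kappa\bar\kappa_\ell$, and also
\[
\E\|z\circ H'(u)\|^2\le\E\|z\circ H'(v)\|^2+C\delta^{1/6}\le\kappa^2+C\delta^{1/6}.
\]

Let $A$ be the set of matrices $Y$ satisfying
\begin{gather}
\|Y^\top H(u)-\mu\|\le C\delta,\qquad|\langle H'(u)\rangle-\bar b|\le C\delta,\qquad\|z\circ H'(u)\|^2\le\kappa^2+C\delta^{1/6},\label{eq:typ1}\\
\sum_iz_i^4\le C/n,\qquad\#\{i:u_i\text{ is within }2\eta/\sqrt n\text{ of a kink of }h_i\}\le Cn\eta .\label{eq:typ2}
\end{gather}
The three random quantities in \eqref{eq:typ1} are sums of independent terms. The last two have variance $O(1/n)$. The total variance of the first is at most
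\[
\sum_i\E\big[\|Y_i\|^2h_i(u_i)^2\big]\le\frac{CT}n\sum_i\big(\E\,h_i(u_i)^4\big)^{1/2}\le\frac{CT}n\le C\delta^2 .
\]
Here we used that the $L^4$ norms of the $h_i(u_i)$ form a vector of length $O(1)$, since all the maps are $L$-Lipschitz and have norm at most $L$ at $0$. By Chebyshev's inequality for \eqref{eq:typ1} and Markov's for \eqref{eq:typ2}, each of the five conditions fails with probability at most $1/10$ when $C$ is large. So $A$ has probability at least $1/2$.

\paragraph{Step 3: back to $Z$.}
Work on the event of Lemma~\ref{lem:iso} for these sets. Given the rounded data and any $w$, choose $Y\in A$ with $\|Y-Z\|\le C\delta$. Then $\|x-u\|\le E:=\|e\|+C\delta$. The vector $R=Z^\top H(x)-\mu$ does not depend on $w$ or $Y$, and \eqref{eq:typ1} gives
\[
R=Y^\top\big(H(x)-H(u)\big)+O(\delta),\qquad\text{so that}\qquad\|R\|\le CE .
\]
Let $B$ be the set of $i$ such that $u_i$ is within $2\eta/\sqrt n$ of a kink or $|x_i-u_i|>\eta/\sqrt n$. Then
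\[
|B|/n\le C\eta+E^2/\eta^2\le C\eta\,(1+\|e\|^2/\delta^2)\le C\delta^{1/3}.
\]
For $i\notin B$, the function $h_i$ is linear between $u_i$ and $x_i$. Its slope there is within $n^{-2}$ of the derivative of the unrounded function at $x_i$. It follows that $|b^\circ-\bar b|\le C|B|/n+C\delta$. It also follows that
\[
w^\top R\le z^\top\big(H(x)-H(u)\big)+C\delta\le\Big(\|z\circ H'(u)\|+L\Big(\sum_{i\in B}z_i^2\Big)^{1/2}\Big)E+C\delta\le\bar\kappa\|e\|+C\delta ,
\]
because $\sum_{i\in B}z_i^2\le(|B|\sum_iz_i^4)^{1/2}\le C\delta^{1/6}$.

Let $e'$ be the projection of $R$ onto $a^\perp$, and let $\Delta=\bar b-b^\circ+a^\top R/\|a\|^2$. Then \eqref{eq:stein} holds. Maximizing over $w$ gives the bound on $e'$. Finally $|\Delta|\le C(|B|/n+E)$, which gives the bound on $\Delta$.

\paragraph{Part (a).}
Round as before. For fixed data, $H(Ya)^\top\tilde H(Y\tilde a)$ is a sum of independent terms, and its variance is at most $\frac Cn(\|H(0)\|^2+\|\tilde H(0)\|^2+1)$. So it is within $C\delta$ of its mean on a set of probability at least $1/2$. It is also a $C$-Lipschitz function of $Y$ on $\{\|Y\|\le C\}$. Lemma~\ref{lem:iso} finishes the proof. \qed

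\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

Fix a horizon $T\le c_0n/\log^2n$, pad coefficient vectors with zeros to length $T$, and write $\delta=\delta_T$ and $\eta=\eta_T$. We list the half-steps in one sequence:
\[
(x_j,H_j,a_j,d_j,Z_j,Q_j)=
\begin{cases}(s_t,\,G_t,\,\alpha_t,\,\xi_t,\,\Phi,\,U),&j=2t-1,\\
(\beta_{t+1},\,F_{t+1},\,\gamma_{t+1},\,\zeta_t,\,\Psi,\,V),&j=2t.\end{cases}
\]
The initial values are $H_0\equiv\ts$ and $a_0=\gamma_1$, with $x_j=d_j=0$ for $j\le0$ and $H_j\equiv0$, $a_j=0$ for $j<0$. Put $m_j=H_j(x_j)$ and $\kappa_j=\kappa(H_j,\|a_{j-1}\|)$. For $j<2T$ we have $m_j=Q_ja_j$, and for $j\le2T$ we have $x_j=Z_ja_{j-1}+d_j$. By \eqref{eq:amp} and \eqref{eq:XV},
\begin{equation}\label{eq:d}
d_{j+1}=Q_{j+1}\big(Z_j^\top H_j(x_j)-\langle H_j'(x_j)\rangle a_{j-1}\big)+O(\|N\|\,\|m_j\|),\qquad d_1=0 .
\end{equation}

Call the run \emph{regular through $J$} if three conditions hold: $H_0,\dots,H_J\in\cH$; $\|a_{j-1}\|\in[1/L,L]$ for $1\le j\le J$; and $\kappa_{j-1}\kappa_j\le1-1/L$ for $j\le J-1$. Theorem~\ref{thm:main} follows from part (a) of the next result, with $T=t$, $J=2t-1$ and a union bound over $t$. The other two parts are for the applications.

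\begin{proposition}\label{prop:half}
With probability at least $1-Ce^{-T\log^2n}$, the following hold for every $J<2T$ through which the run is regular.
\begin{enumerate}
\item[(a)] $\|d_j\|\le C\eta$ for $j\le J+1$.
\item[(b)] $H(x_j)^\top\tilde H(x_k)=\E_Y[H(Ya_{j-1})^\top\tilde H(Ya_{k-1})]+O(\eta)$ for all $H,\tilde H\in\cH$ and all $j,k\le J+1$ of equal parity with $\|a_{j-1}\|,\|a_{k-1}\|\le L$.
\item[(c)] $\langle H_j'(x_j)\rangle=\E_g\langle H_j'(\|a_{j-1}\|g)\rangle+O(\eta)$ for $1\le j\le J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Work on the event that $\|N\|\le C\delta$ and that Lemma~\ref{lem:stein} holds for both $\Phi$ and $\Psi$. Put $\bar\kappa_j=\kappa_j+C\delta^{1/12}$ and $q=(1-\frac1{2L})^{1/2}$, so that $q^K\le1/n$. If $c_0$ is small, then $\bar\kappa_{j-1}\bar\kappa_j\le q^2$ for $j\le J-1$. Hence
\begin{equation}\label{eq:prod}
\text{any product of $\ell$ consecutive $\bar\kappa_j$ with indices at most $J$ is at most }Cq^\ell .
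\end{equation}
We show by induction on $j\le J+1$ that
\begin{equation}\label{eq:ind}
d_j=\sum_{\ell=1}^Kc_{j,\ell}\,H_{j-2\ell}(Z_ja_{j-2\ell-1})+e_j,\qquad|c_{j,\ell}|\le C_2q^\ell\eta,\quad\|e_j\|\le C_1\delta .
\end{equation}
This implies $\|d_j\|=O(\eta)$, which is (a). For $j\le1$, take all terms to be zero.

Assume \eqref{eq:ind} up to some $j$ with $1\le j\le J$. For small $c_0$, Lemma~\ref{lem:stein}(b) applies to $x_j=Z_ja_{j-1}+d_j$. Insert its conclusion in \eqref{eq:d}:
\[
d_{j+1}=\Delta_jm_{j-1}+\sum_{\ell=1}^K\rho_{j,\ell}\,c_{j,\ell}\,m_{j-2\ell-1}+Q_{j+1}e_j'+O(\delta).
\]
Accordingly, define $c_{j+1,1}=\Delta_j$ and $c_{j+1,\ell+1}=\rho_{j,\ell}c_{j,\ell}$. The lemma gives $|\rho_{j,\ell}|\le\bar\kappa_j\bar\kappa_{j-2\ell}$ and $|\Delta_j|\le C(1+C_1^2)\eta$. Unroll the recursion, with $i=j+1-\ell$ and $\Delta_i=0$ for $i\le0$. By \eqref{eq:prod},
\[
|c_{j+1,\ell}|\le|\Delta_i|\prod_{k=1}^{\ell-1}\bar\kappa_{i+k}\bar\kappa_{i-k}\le C(1+C_1^2)\,q^\ell\eta .
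\]
To bring $d_{j+1}$ into the form \eqref{eq:ind}, discard the oldest term, whose size is $O(q^K\eta)$. In each remaining term replace $m_k$ by $H_k(Z_ka_{k-1})$, which is within $L\|d_k\|=O(\eta)$ of it. The total cost is $O(\eta^2)=O(\delta^{4/3})$, with a constant depending on $C_1$ and $C_2$. It is at most $\delta$ once $c_0$ is small. Therefore
\[
\|e_{j+1}\|\le\bar\kappa_j\|e_j\|+C\delta ,
\]
with $C$ independent of $C_1$ and $C_2$. Unrolling this with \eqref{eq:prod} gives $\|e_{j+1}\|\le C\delta/(1-q)$. Choosing first $C_1$, then $C_2$, then $c_0$ closes the induction.

Part (b) follows from (a) and Lemma~\ref{lem:stein}(a). For (c), write $a=a_{j-1}$. By (a) and \eqref{eq:d}, $\langle H_j'(x_j)\rangle a=Z_j^\top H_j(x_j)+O(\eta)$. Take the inner product with $a$, and use (a), (b) and Stein's lemma:
\[
\langle H_j'(x_j)\rangle\|a\|^2=x_j^\top H_j(x_j)+O(\eta)=\|a\|^2\,\E_g\langle H_j'(\|a\|g)\rangle+O(\eta).\qedhere
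\]
\end{proof}

\section{Proofs for sparse and robust regression}

\subsection{Proof of Theorem~\ref{thm:sparse}}\label{sec:pf-sparse}

\subsubsection{The risk of soft thresholding}

Let $\Pi(v,\tau)=\frac1n\sum_i\Prob(|\ts_i+\sqrt v\,g_i|>\tau)$. This is $\kappa(F,\sqrt v)^2$ for the denoiser $F$ with threshold $\tau$, while $\kappa(G_t,\cdot)=1$. The derivative formulas and the concavity below are standard \citep{DJ95,DMM09,MMB18}.

\begin{lemma}\label{lem:risk}
\begin{enumerate}
\item[(i)] $\Gamma$ is concave and nondecreasing, $0\le\Gamma\le\|\ts\|^2$, and $\cR(v,\tau)\le\|\ts\|^2+vp/n$.
\item[(ii)] Let $v\asymp1$ and let $\eta>0$ be small. If $\cR(v,\tau)\le\Gamma(v)+\eta$, then $\tau\lesssim n^{-1/2}$ and $c\le\Pi(v,\tau)\le\Gamma(v)/v+C\sqrt\eta$. In particular, $\Gamma(v)\gtrsim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu_i=\sqrt{n/v}\,\ts_i$ and $\omega=\sqrt{n/v}\,\tau$. Let $\varrho(\mu,\omega)=\E(\ST_\omega(\mu+\sz)-\mu)^2$ and $\pi(\mu,\omega)=\Prob(|\mu+\sz|>\omega)$. Then $\cR=v\bar\varrho(\omega)$, where $\bar\varrho(\omega)=\frac1n\sum_i\varrho(\mu_i,\omega)$. Gaussian integration gives
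\begin{align}
\partial_\mu\varrho&=2\mu(1-\pi),\notag\\
\tfrac12\partial_\omega\varrho&=\sum_\pm\E\big[(\omega-\sz)\ind\{\sz>\omega\pm\mu\}\big]=\omega\pi-\varphi(\omega-\mu)-\varphi(\omega+\mu),\label{eq:r1}\\
\tfrac12\partial_\omega^2\varrho&=\pi-\mu\big(\varphi(\omega-\mu)-\varphi(\omega+\mu)\big)\le\pi\le(1+\mu^2)/\omega^2,\label{eq:r2}\\
\varrho&=\pi+\tfrac\omega2\partial_\omega\varrho+\mu\,\E\big[(\mu+\sz)\ind\{|\mu+\sz|\le\omega\}\big]\ge\pi+\tfrac\omega2\partial_\omega\varrho .\label{eq:r3}
\end{align}

(i) The first formula shows that $\varrho$ is concave in $\mu^2$ and at most $1+\mu^2$. For fixed $\omega$, the risk is a sum of perspectives of concave functions, so it is concave in $v$. Hence so is its infimum $\Gamma$. A nonnegative concave function on $(0,\infty)$ is nondecreasing. Letting $\tau\to\infty$ gives $\Gamma\le\|\ts\|^2$.

(ii) By near-optimality and \eqref{eq:r2}, for $h>0$,
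\[
-\eta/v\le\bar\varrho((1+h)\omega)-\bar\varrho(\omega)\le h\omega\bar\varrho'(\omega)+Ch^2 .
\]
Taking $h=\sqrt\eta$ gives $\omega\bar\varrho'(\omega)\ge-C\sqrt\eta$. Summing \eqref{eq:r3} over $i$ then gives the upper bound on $\Pi$.

Since $\sum_i|\mu_i|\gtrsim n$ and $\sum_i\mu_i^2\lesssim n$, at least $cn$ indices have $|\mu_i|\ge c$. Also $\E(\sz-\omega)_+\le\varphi(\omega)/\omega^2$. So \eqref{eq:r1} gives, for $\omega\ge c$,
\[
\tfrac12\partial_\omega\varrho\ge-2\,\E(\sz-\omega)_++\E\big[(\omega-\sz)\ind\{\omega-|\mu|<\sz<\omega\}\big]\ge\Big(\frac{c^2}2\ind\{|\mu|\ge c\}-\frac2{\omega^2}\Big)\varphi(\omega).
\]
Thus $\bar\varrho'\gtrsim\varphi$ beyond some constant $\omega_0$. For small $\eta$, this forces $\omega\le\omega_0+1$, and hence $\Pi\ge\frac pn\Prob(|\sz|>\omega_0+1)\ge c$. Letting $\eta\to0$ gives $\Gamma(v)\ge cv$.
\end{proof}

Put $q_0=\|\ts\|^2/(\|\ts\|^2+\|\varepsilon\|^2)<1$. Part (i) has two consequences. First, $v\Gamma'(v)\le\Gamma(v)$, so the map $v\mapsto\|\varepsilon\|^2+\Gamma(v)$ is a $q_0$-contraction in the variable $\log v$. Second, $\alpha_t^\star$ is nonincreasing, so
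\begin{equation}\label{eq:q0}
\Gamma(\alpha_{t-1}^{\star2})/\alpha_{t-1}^{\star2}\le\gamma_t^{\star2}/\alpha_t^{\star2}\le q_0 .
\end{equation}

\subsubsection{The induction}

The \emph{candidates} at time $t$ are the numbers $\min\{|\theta_{t,i}|,n\}$ and $0,\frac1n,\frac2n,\dots,n$. There are at most $n^3$ of them. A \emph{script} specifies in advance which position in this list is used at each time. A run that follows a fixed script is adapted. Let $\cH$ contain the maps \eqref{eq:sparse} with thresholds in $[0,n]$. There are at most $n^{3T}$ scripts of length $T$. So with probability $1-O(n^{-10})$, we have $\|X\|\le C$ and Proposition~\ref{prop:half} holds for all horizons and all scripts at once.

Write $v_t=\|\alpha_t\|^2=\|r_t\|^2$. We prove three statements by induction on $t$:
\begin{itemize}
\item up to time $t$, the actual run follows some script and satisfies Assumptions~\ref{ass:1} and~\ref{ass:2};
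\item $|\log(v_t/\alpha_t^{\star2})|\le C_3\eta_t$;
\item $r_t^\top r_{t-1}\ge0$.
\end{itemize}
The constant $L$ is fixed beforehand, so that $\sqrt{q_0}\le1-2/L$ and so that $\sqrt v$ and $\sqrt{\cR(v,\tau)}$ lie in $[2/L,L/2]$ whenever $v$ is within a factor $2$ of some $\alpha_t^{\star2}$. Lemma~\ref{lem:risk} allows this. The case $t=1$ follows from Proposition~\ref{prop:half}(b), with $r_0=0$. Assume the statements at time $t-1$, and put $v=v_{t-1}$.

\paragraph{Step 1: estimates for every threshold.}
Extend the script by an arbitrary candidate $\tau$. The extended run is regular through $2t-2$. Proposition~\ref{prop:half}(b,c) gives
\begin{equation}\label{eq:alltau}
\begin{gathered}
\|F_t(\beta_t)\|^2=\cR(v,\tau)+O(\eta_t),\qquad S(\tau):=\|r_t(\tau)\|^2=\|\varepsilon\|^2+\cR(v,\tau)+O(\eta_t),\\
\tfrac1n\#\{i:|\theta_{t,i}|>\tau\}=\Pi(v,\tau)+O(\eta_t),\qquad r_t(\tau)^\top r_{t-1}\ge\|\varepsilon\|^2-O(\eta_t).
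\end{gathered}
\end{equation}
For the last estimate, apply (b) twice:
\[
r_t(\tau)^\top r_{t-1}=\|\varepsilon\|^2+F_t(\beta_t)^\top F_{t-1}(\beta_{t-1})+O(\eta_t)=\|\varepsilon\|^2+\E_Y\big[F_t(Y\alpha_{t-1})^\top F_{t-1}(Y\alpha_{t-2})\big]+O(\eta_t).
\]
In each coordinate, the two factors are nonincreasing functions of jointly Gaussian variables with covariance $r_{t-1}^\top r_{t-2}/n\ge0$. So their covariance is nonnegative. Their means both have the sign of $\ts_i$, so the expectation is nonnegative.

Every $\tau\in[0,n]$ lies at most $1/n$ to the right of a candidate with the same set $\{i:|\theta_{t,i}|>\tau\}$. Moving to that candidate changes each term of \eqref{eq:alltau} by $O(n^{-1/2})$. The case $\tau>n$ reduces to $\tau=n$, because $\|\theta_t\|\le C$. So \eqref{eq:alltau} holds for all $\tau\ge0$.

\paragraph{Step 2: the minimizer is a candidate.}
The analogous fact for Stein's unbiased risk estimate is in \citet{DJ95}. Suppose that $S(\tau)\le\inf S+\eta_t$. By \eqref{eq:alltau} and Lemma~\ref{lem:risk}, $\tau\lesssim n^{-1/2}$. Let $\tau'=\tau+h/\sqrt n$ for a small constant $h$, and let $\nu=\frac1n\#\{i:\tau<|\theta_{t,i}|\le\tau'\}$. At least half of the $\sqrt n\,\ts_i$ are bounded, so \eqref{eq:alltau} gives $\nu\asymp h$. With $\varsigma=\mathrm{sign}(\ST_\tau(\theta_t))$,
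\[
r_t(\tau')-r_t(\tau)=\frac h{\sqrt n}X\varsigma-\nu\,r_{t-1}+O(h\sqrt\nu).
\]
The right derivative of $S$ is $S'(\tau)=2r_t(\tau)^\top X\varsigma$. Therefore
\[
-\eta_t\le S(\tau')-S(\tau)\le\frac h{\sqrt n}S'(\tau)-ch+Ch^{3/2}.
\]
Taking $h$ small and then $c_0$ small, we get $S'(\tau)>0$ at every such near-minimizer $\tau$.

The function $S$ is a polynomial on each interval, closed on the left, between consecutive points of $\{0,|\theta_{t,1}|,\dots,|\theta_{t,p}|,\infty\}$. Moving left from a near-minimizer therefore decreases $S$ strictly until one of these points is reached. So the infimum is attained, and only at candidates.

\paragraph{Step 3: closing the induction.}
By \eqref{eq:alltau}, $\cR(v,\tau_t)=\Gamma(v)+O(\eta_t)$. Hence
\[
\|\gamma_t\|^2=\Gamma(v_{t-1})+O(\eta_t),\qquad v_t=\|\varepsilon\|^2+\Gamma(v_{t-1})+O(\eta_t),
\]
with constants independent of $C_3$. The contraction gives $|\log(v_t/\alpha_t^{\star2})|\le(q_0C_3+C)\eta_t\le C_3\eta_t$ for large $C_3$. For small $c_0$, Assumption~\ref{ass:1} follows at time $t$. Assumption~\ref{ass:2} follows from Lemma~\ref{lem:risk}(ii) and \eqref{eq:q0}, and $r_t^\top r_{t-1}\ge0$ follows from \eqref{eq:alltau}. This completes the induction.

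Together with Proposition~\ref{prop:half}(a), we have proved \eqref{eq:four} for the vectors $\phi_k,\psi_k$ of the script that the run follows.

\subsubsection{Restoring exact Gaussianity}

Choose the script arbitrarily off the good event. Since the script is random, the vectors $y_k=\sqrt n(\phi_k,\psi_k)$ need not be Gaussian. However, $y_1,\dots,y_t$ are selected from at most $n^{3t}$ families that are exactly standard Gaussian. By a union bound, their joint law has density at most $n^{3t}$ with respect to the standard Gaussian measure.

We use the drift coupling of \citet{Follmer85}; see also \citet{Lehec13}. Let $T$ be the final time. Let $\mathbb Q$ be Wiener measure on $[0,T]$, tilted by the density of $(y_k)_{k\le T}$ evaluated at the unit increments of the path $B$. Under $\mathbb Q$ these increments have the law of $(y_k)$, so we may identify the two on an extended probability space. By Girsanov's theorem there is an adapted drift $\mathsf u$ such that $\tilde B=B-\int\mathsf u\,ds$ is a $\mathbb Q$-Brownian motion and, $\mathbb Q$-almost surely, the density up to time $t$ equals $\exp(\mathsf M_t+\mathsf V_t/2)$. Here $\mathsf M_t=\int_0^t\mathsf u\cdot d\tilde B$ and $\mathsf V_t=\int_0^t\|\mathsf u\|^2ds$. Thus
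\[
\mathsf M_t+\mathsf V_t/2\le3t\log n\qquad\text{for integer }t.
\]
With probability at least $1-n^{-10}$, the supermartingale $\exp(-\mathsf M_t/2-\mathsf V_t/8)$ never exceeds $n^{10}$. On that event, $\mathsf V_t\le12t\log n+80\log n$ for all integers $t\le T$.

The unit increments $\tilde y_k$ of $\tilde B$ are i.i.d.\ standard Gaussian vectors, and $\sum_{k\le t}\|y_k-\tilde y_k\|^2\le\mathsf V_t$ by Cauchy--Schwarz. Replacing $(\phi_k,\psi_k)$ by $\tilde y_k/\sqrt n$ therefore changes $\xi_t$ and $\zeta_t$ by $O(\sqrt{t\log n/n})=O(\eta_t)$. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

\paragraph{Step 1: an invariant interval.}
By \eqref{eq:T}, $b/(1+b)\ge\chi$ and $P\ge\chi$. Hence $\cT(v)\ge\frac\chi2\E\min\{W^2,\lambda_0^2\}$. The Gaussian component of the noise and Hoeffding's inequality make this $\gtrsim1$ with probability $1-O(n^{-10})$. Also $\cT(v)\le(v+\|\varepsilon\|^2)/\chi$.

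As $v\to\infty$, the bound $P\ge\chi$ forces $\omega\gtrsim\sqrt v$. So $b\to\infty$ and $\omega/\sqrt v\to x$, where $\Prob(|\sz|<x)=\chi$. Therefore
\[
\frac{\cT(v)}v\to\frac{\E\min\{\sz^2,x^2\}}\chi=1-\frac{2x\,\E(\sz-x)_+}\chi<1 .
\]
The convergence is uniform over our parameters, since $\E W^2\lesssim1$. Thus $c\le\cT(v)\le(1-c)v+C$. So there is a fixed interval $I$ that contains $\|\ts\|^2$ and a fixed neighborhood of $\cT(I)$.

\paragraph{Step 2: proof of (i).}
The run is adapted. Suppose that it is regular through $2t-2$, that Assumption~\ref{ass:2} holds for $G_1,\dots,G_{t-1}$, and that $v=\|\gamma_t\|^2\in I$. Proposition~\ref{prop:half}(b) gives $\|r_t\|^2\le\|\varepsilon\|^2+v+1$. By Markov's inequality, the equation for $b_t$ implies
\[
\chi\ge\frac{b_t}{1+b_t}\Big(1-\frac{\|r_t\|^2}{\lambda_0^2(1+b_t)^2}\Big).
\]
So $b_t\le b_{\max}$ for a constant $b_{\max}$. The same argument gives $b(v)\le b_{\max}$. We let $\cH$ contain the maps \eqref{eq:robust} with $b\le b_{\max}$, and choose $L$ large in terms of $I$ and $b_{\max}$. The run is then regular through $2t-1$, which bounds $\xi_t$ and $\zeta_t$.

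By Proposition~\ref{prop:half}(c),
\[
\frac{b_t}{1+b_t}\,P\big(v,\lambda_0(1+b_t)\big)=\chi+O(\eta_t).
\]
The first factor has derivative $\gtrsim1$ on $[0,b_{\max}]$, and the second is increasing in $b_t$. Hence $b_t=b(v)+O(\eta_t)$. Proposition~\ref{prop:half}(b) now gives
\[
\chi\|\alpha_t\|^2=\cT(v)+O(\eta_t),\qquad\|\gamma_{t+1}\|^2=\|\beta_{t+1}\|^2=\chi\|\alpha_t\|^2+O(\eta_t).
\]
So $\|\gamma_{t+1}\|^2\in I$. Finally, $\kappa(F_k,\cdot)^2=\chi$ for $k\ge2$, and
\[
\chi\,\kappa(G_t,\|\gamma_t\|)^2=\frac1\chi\Big(\frac{b_t}{1+b_t}\Big)^2P=\frac{b_t}{1+b_t}+O(\eta_t)\le1-c .
\]
This verifies Assumption~\ref{ass:2} for $G_t$ and completes the induction.

\paragraph{Step 3: proof of (ii).}
If $\sup_I|\cT'|\le1-c$, the errors in (i) sum geometrically, and \eqref{eq:four} follows. It remains to check this condition for small $\epsilon$. Use subscripts for partial derivatives. We have $M_v=P-\omega P_\omega$ and $M_\omega=2\omega(1-P)$, so implicit differentiation of \eqref{eq:T} gives
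\begin{equation}\label{eq:Tprime}
\cT'(v)=\frac b{(1+b)P}\Big[P-\omega P_\omega-2P_v\,\frac{M+b\,\omega^2(1-P)}{P+b\,\omega P_\omega}\Big].
\end{equation}
Suppose that $W$ is replaced by a centered Gaussian, so that $W+\sqrt v\,\sz\sim\N(0,\bar v)$. Then, for every $\omega$,
\[
-2P_v=\omega P_\omega/\bar v,\qquad\omega P_\omega\le P,\qquad M\le\bar vP,\qquad\omega^2(1-P)\le\bar v\,\omega P_\omega .
\]
The last two inequalities follow from Mills' bound $x\Prob(\sz>x)\le\varphi(x)$. The bracket in \eqref{eq:Tprime} then lies in $[0,P]$, so the whole expression lies in $[0,b/(1+b)]$.

In general, $P,P_\omega,P_v$ and $M$ are averages over $W$ of functions of bounded variation, uniformly for $v\in I$ and $b\le b_{\max}$. So they are Lipschitz in the law of $W$ for the Kolmogorov distance. The Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \citep{Massart90} bounds the probability that an empirical law of $n$ samples is at distance more than $x$ from the true law by $2e^{-2nx^2}$. Hence the law of $W$ is within $\epsilon+o(1)$ of $\N(0,n\sigma^2)$ with probability $1-O(n^{-10})$. Since $P\ge\chi$,
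\[
\sup_I|\cT'|\le\frac{b_{\max}}{1+b_{\max}}+C\epsilon+o(1).
\]
The constants do not depend on $\epsilon\le1/2$, so (ii) follows. \qed

\subsection{Proof of Proposition~\ref{prop:counter}}

\paragraph{Step 1: a repelling fixed point.}
Let the entries of $\sqrt n\,\varepsilon$ have law $\nu=(1-\epsilon)\N(0,\epsilon^{-4})+\epsilon\N(4,1)$. Consider \eqref{eq:T} with $W\sim\nu$, at $v=1$ and $\omega=\epsilon$. Let $f$ be the density of $\N(4,2)$. As $\epsilon\to0$,
\[
P\sim\omega P_\omega\sim2\epsilon^2f(0),\qquad M\sim\omega^2(1-P)\sim\epsilon^2,\qquad\frac{P_v}P\to\frac{f''(0)}{2f(0)}=\frac74 .
\]
In particular $P<M$ for small $\epsilon$. Define $b$ by $b/(1+b)=P/M$, and set $\lambda_0=\omega/(1+b)$ and $\chi=P^2/M$. Then $\cT(1)=1$, and \eqref{eq:Tprime} gives $\cT'(1)\to-7/2$. Fix $\epsilon$ so that $\cT'(1)<-3$, and let $p=\lfloor\chi n\rfloor$.

By the Lipschitz dependence noted above, there is a fixed $h>0$ with the following property. For any law within Kolmogorov distance $3/\sqrt n$ of $\nu$, the corresponding map $\cT$ has derivative at most $-2$ on $[1-h,1+h]$, and it has a fixed point at $1+O(n^{-1/2})$.

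\paragraph{Step 2: two signals that the data cannot separate.}
Let $\theta^\pm=(1\pm A/\sqrt n)\theta^0$, where $\|\theta^0\|=1$ and $A$ is a large constant. Let $\Prob^\pm$ be the corresponding laws of $(X,y)$. Let $v_t^\pm$ be the sequence $\gamma_t^{\star2}$ computed from the signal $\theta^\pm$ and the noise vector $y-X\theta^\pm$.

Under $\Prob^-$, the two rescaled noise vectors have i.i.d.\ entries, with laws $\nu$ and $\nu*\N(0,4A^2/n)$. These laws are $O(A^2/n)$ apart. By DKW, with probability at least $1/2$ both empirical laws are within $3/\sqrt n$ of $\nu$. For large $A$, the starting points $v_1^\pm$ then lie on opposite sides of their respective fixed points, at distance at least $n^{-1/2}$. While both sequences stay in $[1-h,1+h]$, each step flips the signs of both deviations and at least doubles them. So $|v_t^+-v_t^-|\ge h/2$ for some $t\le\log_2n$. The same is true if state evolution is defined with $\nu$ in place of the empirical law.

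On the other hand, convexity of relative entropy gives $\mathrm{KL}(\Prob^-\,\|\,\Prob^+)\le\frac n2\|\theta^+-\theta^-\|^2=2A^2$. So events whose $\Prob^+$-probability tends to $0$ also have $\Prob^-$-probability tending to $0$. The iterates $\theta_t$ depend only on $(X,y)$, and $\|\theta^+-\theta^-\|\to0$. If state evolution were tracked for both signals, then $\max_{t\le\log_2n}|v_t^+-v_t^-|$ would tend to $0$ in $\Prob^-$-probability. This is a contradiction, so tracking fails for at least one of the two signals. \qed

\end{document}
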